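\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{example}{section}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vr}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Wass}{\operatorname{Wass}}
\newcommand{\e}{\varepsilon}

\title[The Fourth Moment Phenomenon via Positivity]{The Fourth Moment Phenomenon in Subgraph Sampling: A Short Proof via Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

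\begin{document}

\begin{abstract}
The number of copies of a motif in a large network can be estimated from the subgraph induced by a random set of vertices. Bhattacharya, Das, and Mukherjee proved that, for sampling ratios up to $\frac1{20}$, the fourth moment of the standardized Horvitz-Thompson estimator controls its Wasserstein distance to the normal law. We give a one-page proof of this bound that involves no counting of overlapping copies of the motif. It rests on one integration by parts formula, and on the fact that polynomials with nonnegative coefficients in the centered sampling indicators are closed under multiplication. The resulting constant is explicit and does not depend on the motif. The argument applies to all sampling ratios below $(3-\sqrt3)/6$, a value at which the phenomenon fails. We also recover the other assertions of their theorem, with explicit constants.
\end{abstract}

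\maketitle

\section{Introduction}

When a network is too large to be examined in full, the number of its edges, triangles, or other small motifs has to be inferred from a sample. The simplest design keeps each vertex independently with a common probability, and the simplest estimate rescales the observed count by the inverse probability of seeing a given copy \cite{HT}. Klusowski and Wu \cite{KW} studied the minimax properties of this Horvitz-Thompson (HT) estimator. Its fluctuations were determined by Bhattacharya, Das, and Mukherjee \cite{BDM}. Their main result is a fourth moment theorem: if the sampling ratio is small, then on every graph the distance from the standardized estimator to the normal law is bounded by a multiple of the square root of its excess kurtosis.

The proof in \cite{BDM}, which is the only one we know of, applies Stein's method one copy of the motif at a time. Both the error terms and the fourth moment are expanded over collections of overlapping copies, and the expansions are compared through estimates on mixed moments. In this paper we work one vertex at a time. The error terms of Stein's method then appear in an exact formula for the fourth moment, and all that remains is to check signs.

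\subsection{The Subgraph Sampling Model}

Let $G_n$ be a finite simple graph, and let $H$ be a connected graph on the vertex set $\{1,\ldots,r\}$. Write $N(H,G_n)$ for the number of copies of $H$ in $G_n$, which we assume is positive. Each vertex $i$ of $G_n$ carries an independent $\operatorname{Ber}(p)$ variable $X_i$, where $p=p_n\in(0,1)$ is the {\it sampling ratio}. For a set or tuple $s$ of distinct vertices put $X_s=\prod_{i\in s}X_i$. Set operations on tuples refer to their sets of entries. The number of sampled copies of $H$ is
\begin{align}\label{eq:T}
T=\sum_{s}\alpha_sX_s .
\end{align}
Here $s$ runs over the $r$-tuples of distinct vertices, and $\alpha_s$ equals $1/|Aut(H)|$ if $s$ maps every edge of $H$ to an edge of $G_n$, and $0$ otherwise. The HT estimator of $N(H,G_n)$ is $p^{-r}T$, and its standardization is
\begin{align}\label{eq:Z}
Z=\frac{T-\Ex[T]}{\sigma},\qquad\text{where }\sigma^2=\vr[T].
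\end{align}
Throughout, $q=1-p$, and $\Wass(Y,Y')$ is the supremum of $|\Ex[g(Y)]-\Ex[g(Y')]|$ over $1$-Lipschitz functions $g$. The smaller root of $6p(1-p)=1$ is denoted by
$$p_*=\frac{3-\sqrt3}{6}=0.2113\ldots$$

\subsection{Summary of Results}

\begin{itemize}
\item We prove the fourth moment bound of \cite{BDM} for every $p<p_*$, with a constant free of $H$ (Theorem \ref{thm:main}(a)). The bound is false at $p_*$ (Example \ref{ex:star}).
\item The theorem in \cite{BDM} also contains two inequalities for an auxiliary sum $W$ over quadruples of copies. Our proof of the fourth moment bound needs neither, but both have short proofs (Theorem \ref{thm:main}(b) and (c)).
\item As a consequence, the characterization of asymptotic normality by truncated moments in \cite{BDM} holds whenever $\sup_np_n<p_*$ (Theorem \ref{thm:normality}).
\end{itemize}

\section{Statement of the Main Result}

Call an ordered list of tuples {\it connected} if it cannot be split into two nonempty sublists with no vertex in common. Let $\mathcal K$ be the set of connected quadruples $Q=(s_1,s_2,s_3,s_4)$, with repetitions allowed. Following \cite{BDM}, define
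$$W=\sum_{Q\in\mathcal K}\ \prod_{k=1}^4\alpha_{s_k}|X_{s_k}-p^r| .$$
We allow arbitrary nonnegative weights in \eqref{eq:T}, so as to cover both \cite[Theorem 2.3]{BDM} and its version for multilinear forms \cite[Theorem A.3]{BDM}.

\begin{theorem}\label{thm:main}
Let $T$ and $Z$ be as in \eqref{eq:T} and \eqref{eq:Z}, for any $r\ge1$ and any weights $\alpha_s\ge0$ that are not all zero. Then the following hold:
\begin{itemize}
\item[(a)] If $p<p_*$, then
$$\Wass(Z,N(0,1))\le\sqrt{\Big(\frac13+\frac1{1-6pq}\Big)\big(\Ex[Z^4]-3\big)}.$$
In particular, $\Wass(Z,N(0,1))\le\sqrt{2(\Ex[Z^4]-3)}$ for $p\le\frac1{20}$.
\item[(b)] For every $p\in(0,1)$, $\Wass(Z,N(0,1))\le 8r\sqrt{\Ex[W]/\sigma^4}$.
\item[(c)] If $p\le\frac1{20}$, then $\Ex[W]/\sigma^4\le25(\Ex[Z^4]-3)$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:proof}. Its only input beyond elementary probability is the standard bound on the solution of Stein's equation.

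\begin{remark}
In \cite{BDM}, (b) is proved for $p$ bounded away from $1$. It is then combined with (c) to obtain (a) for $p\le\frac1{20}$, with a constant proportional to $r$. This route takes five lemmas \cite[Lemmas A.1, A.2, A.4--A.6]{BDM}, including an induction for absolute mixed moments and a classification of triples of copies by the sizes of their overlaps. Some constant is needed in (c), since $\Ex[W]/\sigma^4=\Ex[Z^4]$ when $G_n=H$. The constant is left out of the statement of \cite[Theorem 2.3]{BDM}, but it is present in Theorem A.3 and Lemma A.6 there, from which that statement is deduced.
\end{remark}

\begin{remark}
Several of our ingredients come from the literature that grew out of the fourth moment theorem of Nualart and Peccati \cite{NuPe}. Lemma \ref{lm:stein} is a variant of the Clark-Ocone bounds for Bernoulli functionals due to Privault and Torrisi \cite{PT} (see also \cite{Dobler}), and the uniform variable in its proof is the zero bias transform \cite{GR} of a centered Bernoulli variable. Applying an integration by parts formula to $x^3$ is the standard device on Wiener chaos \cite[Chapter 5]{NP}. The result closest in spirit is that of Lachi\`eze-Rey and Peccati \cite{LRP}, who used product formulas and contractions to prove a fourth moment theorem for finite sums of Poisson multiple integrals with nonnegative kernels. What we add is the pair of identities \eqref{eq:fourth} and \eqref{eq:square}, which exploit positivity without any expansion into contractions or overlaps.
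\end{remark}

The next example shows that the factor $1-6pq$ in (a) cannot be avoided.

\begin{example}\label{ex:star}
Fix $p$, and let $H=K_2$ and $G_n=K_{1,n}$, with center $0$. Then $T/(np)\to X_0$ in $L^4$, so $Z\to(X_0-p)/\sqrt{pq}$ in $L^4$ and
$$\Ex[Z^4]-3\to\frac{1-6pq}{pq}.$$
At $p=p_*$ the fourth moment tends to $3$, although the limit takes only two values. Letting $p\uparrow p_*$ shows that the order $(1-6pq)^{-1/2}$ of the constant in (a) is also optimal. A star was already used in \cite[Example D.3]{BDM} to show that $p$ must be restricted. The value $p_*$ is known to be exceptional for linear forms \cite[Corollary 1.4 and Example 1.5]{DK} and, again through the star, for monochromatic edge counts \cite{ABD}.
\end{example}

\subsection*{Organization}
Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}, and Section \ref{sec:discussion} discusses extensions. Appendix \ref{sec:truncation}, which is not needed for Theorem \ref{thm:main}, treats the two necessary and sufficient conditions of \cite{BDM}.

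\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The Fourth Moment Bound}\label{sec:a}

Rescale the weights so that $\sigma=1$, and label the vertices $1,2,\ldots$ in any order. Put $\xi_i=X_i-p$ and $\xi_A=\prod_{i\in A}\xi_i$. Let $\mathcal C$ be the set of linear combinations, with nonnegative coefficients, of the monomials $\xi_A$ (including $\xi_\emptyset=1$). Substituting $X_i=p+\xi_i$ in \eqref{eq:T} shows that $Z\in\mathcal C$. For each vertex $i$ write
$$Z=a_i+\xi_ib_i\qquad\text{and}\qquad h_i=\Ex[b_i\mid X_1,\ldots,X_{i-1}],$$
where $a_i$ and $b_i$, and hence $h_i$, do not involve $X_i$. The conditional expectation deletes the monomials containing an index larger than $i$. Thus $a_i,b_i,h_i\in\mathcal C$, and grouping the monomials of $Z$ by their largest index gives $Z=\sum_i\xi_ih_i$. Moreover, $b_i=\sum_{s\ni i}\alpha_sX_{s\setminus i}$, so $b_i$ and $h_i$ are nonnegative random variables. Define
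$$\Gamma=pq\sum_ih_ib_i\qquad\text{and}\qquad R=pq\sum_i\Ex[h_ib_i^3].$$

Let $U$ be uniform on $[-p,q]$ and independent of the $X_i$. For any $C^1$ function $\varphi$ we have $\Ex[\xi_i\varphi(\xi_i)]=pq(\varphi(q)-\varphi(-p))=pq\,\Ex[\varphi'(U)]$. Apply this to the $i$-th term of $\Ex[Zf(Z)]=\sum_i\Ex[\xi_ih_if(a_i+\xi_ib_i)]$, with the other coordinates held fixed, and subtract $\Ex[\Gamma f'(Z)]$. This gives, for every $C^1$ function $f$,
\begin{align}\label{eq:ibp}
\Ex[Zf(Z)]-\Ex[\Gamma f'(Z)]=pq\sum_i\Ex\Big[h_ib_i\big(f'(a_i+Ub_i)-f'(a_i+\xi_ib_i)\big)\Big].
\end{align}
The choice $f(x)=x$ shows that $\Ex[\Gamma]=1$. Each of the next two lemmas comes from one more choice of $f$.

\begin{lemma}\label{lm:stein}
For every $p\in(0,1)$, $\Wass(Z,N(0,1))\le\sqrt{\vr[\Gamma]}+\sqrt R$.
\end{lemma}

\begin{proof}
If $g$ is $1$-Lipschitz, Stein's equation $f'(x)-xf(x)=g(x)-\Ex[g(N(0,1))]$ has a solution such that $|f'|\le1$ and $f'$ is $2$-Lipschitz \cite[Lemma 2.4]{CGS}. Since $\xi_i$ is an endpoint of $[-p,q]$, we have $\Ex|U-\xi_i|=\frac12$. Hence, by \eqref{eq:ibp},
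$$\big|\Ex[f'(Z)-Zf(Z)]\big|\le\Ex|1-\Gamma|+pq\sum_i\Ex[h_ib_i^2].$$
By the Cauchy-Schwarz inequality, the two terms are at most $\sqrt{\vr[\Gamma]}$ and $\sqrt{\Ex[\Gamma]R}=\sqrt R$.
\end{proof}

\begin{lemma}\label{lm:fourth}
If $p\le\frac12$, then $\Ex[Z^4]-3\ge3\vr[\Gamma]+(1-6pq)R$.
\end{lemma}

\begin{proof}
Take $f(x)=x^3$ in \eqref{eq:ibp}. Since $2\Ex[U-\xi_i]=1-2p$ and $3\Ex[U^2-\xi_i^2]=1-6pq$,
\begin{align}\label{eq:fourth}
\Ex[Z^4]-3=3\cov[\Gamma,Z^2]+3(1-2p)pq\sum_i\Ex[h_ia_ib_i^2]+(1-6pq)R.
\end{align}
Next, the relation $\xi_i^2=pq+(1-2p)\xi_i$ shows that $\mathcal C$ is closed under multiplication, and that
\begin{align}\label{eq:square}
Z^2-\Gamma=\sum_i\xi_ih_i(a_i+\xi_ib_i)-\Gamma=\sum_i\xi_ih_i\big(a_i+(1-2p)b_i\big).
\end{align}
Therefore $h_ia_ib_i^2$, $\Gamma$, and $Z^2-\Gamma$ all lie in $\mathcal C$. As the monomials $\xi_A$ are orthogonal, elements of $\mathcal C$ have nonnegative means and nonnegative covariances. So the middle term in \eqref{eq:fourth} is nonnegative, and $\cov[\Gamma,Z^2]\ge\vr[\Gamma]$.
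\end{proof}

For $p<p_*$ we have $1-6pq>0$, and the Cauchy-Schwarz inequality gives
$$\big(\sqrt{\vr[\Gamma]}+\sqrt R\big)^2\le\Big(\frac13+\frac1{1-6pq}\Big)\big(3\vr[\Gamma]+(1-6pq)R\big).$$
Together with the two lemmas this proves (a). For $p\le\frac1{20}$ the first factor is less than $2$, because $1-6pq\ge0.7$. \qed

\subsection{The Two Inequalities for $W$}

For a quadruple $Q=(s_1,s_2,s_3,s_4)$, let $|Q|$ be the number of vertices that it covers, $\alpha_Q=\prod_k\alpha_{s_k}$, and $w_Q=\Ex\prod_k|X_{s_k}-p^r|$. Thus $\Ex[W]=\sum_{Q\in\mathcal K}\alpha_Qw_Q$.

\begin{proof}[Proof of (b)]
For $i\in s\cap t$ put $J_{i,s,t}=\Ex[X_s\mid X_1,\ldots,X_{i-1}]\,X_{t\setminus i}\ge0$. Then $ph_ib_i=\sum_{s,t\ni i}\alpha_s\alpha_tJ_{i,s,t}$, and $J_{i,s,t}$ depends only on the coordinates in $s\cup t$. Hence
\begin{align*}
\vr[\Gamma]&\le\sum_{Q\in\mathcal K}\alpha_Q\sum_{i\in s_1\cap s_2}\ \sum_{j\in s_3\cap s_4}q^2\,\Ex[J_{i,s_1,s_2}J_{j,s_3,s_4}],\\
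R&=\sum_{Q\in\mathcal K}\alpha_Q\sum_{i\in s_1\cap s_2\cap s_3\cap s_4}q\,\Ex[J_{i,s_1,s_2}X_{s_3\setminus i}X_{s_4\setminus i}].
\end{align*}
Inside either expectation, every vertex $v$ covered by $Q$ contributes at least one factor equal to $X_v$ or $p$. So both expectations are at most $p^{|Q|}$.

In each term there is a set of at most $\ell$ vertices meeting all four tuples: $\{i,j\}$ with $\ell=2$ in the first line, and $\{i\}$ with $\ell=1$ in the second. Considering the event that no vertex of this set is sampled, and the event that all vertices of $Q$ are sampled, we get
$$w_Q\ge\max\big\{p^{4r}q^\ell,\ (1-p^r)^4p^{|Q|}\big\}\ge\tfrac1{16}q^\ell p^{|Q|},$$
since $\max\{p^r,1-p^r\}\ge\frac12$. Thus $\vr[\Gamma]\le16r^2\Ex[W]$ and $R\le16r\Ex[W]$, and Lemma \ref{lm:stein} gives (b).
\end{proof}

\begin{proof}[Proof of (c)]
Joint cumulants are multilinear, and they vanish when their arguments split into two independent groups. Therefore $\Ex[Z^4]-3=\sum_{Q\in\mathcal K}\alpha_Q\cum(Q)$, where
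\begin{align}\label{eq:cum}
\cum(Q)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}p^{|\bigcup_{k\in B}s_k|}
\end{align}
and $\pi$ runs over the partitions of $\{1,2,3,4\}$. The partition with one block contributes $p^{|Q|}$. Since $Q$ is connected, each of the seven with two blocks contributes at least $-p^{|Q|+1}$. The rest contribute at least $12p^{4r}-6p^{4r}\ge0$ in total. Hence $\cum(Q)\ge(1-7p)p^{|Q|}$. On the other hand, expanding the product gives $w_Q\le\Ex\prod_k(X_{s_k}+p^r)\le16p^{|Q|}$. This proves (c), as $16/(1-7p)\le25$ for $p\le\frac1{20}$.
\end{proof}

\section{Discussions and Future Directions}\label{sec:discussion}

The degree $r$ plays no role in Section \ref{sec:a}. Theorem \ref{thm:main}(a) therefore holds for every nonconstant polynomial in the $X_i$ with nonnegative coefficients. This includes motifs that grow with $n$, and positive combinations of counts of different motifs. The same proof allows unequal sampling ratios $p_i<p_*$: move the factors $p_iq_i$ inside the sums, and take $p=\max_ip_i$ in the constant. It would be interesting to know whether an equally short argument bounds the Kolmogorov distance by a multiple of $\sqrt{\Ex[Z^4]-3}$ that is free of the degree.

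\appendix

\section{Necessary and Sufficient Conditions}\label{sec:truncation}

Here we extend \cite[Theorem 2.5]{BDM} from $p_n\le\frac1{20}$ to $\sup_np_n<p_*$. For completeness we also derive the consistency criterion \cite[Theorem 2.1]{BDM}, which uses the same truncation at a different level. The truncation and the plan of both proofs are taken from \cite{BDM}; only the computations are shorter.

Fix $H$, and let $T$ be the motif count. For a vertex set $A$ with $1\le|A|\le r$, let $t(A)$ be the number of copies of $H$ containing $A$, and put $c(A)=p^{r-|A|}t(A)$. Then $T-\Ex[T]=\sum_Ac(A)\xi_A$, so
\begin{align}\label{eq:parseval}
\sigma^2=\sum_A(pq)^{|A|}c(A)^2 .
\end{align}
Given $\lambda>0$, call $A$ {\it heavy} if $c(A)>\lambda$. Discard the copies that contain a heavy set, and let $T_\lambda$ be the number of remaining copies that are sampled.

\subsection{Asymptotic Normality}

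For $M\ge1$, let $Z_M=(T_\lambda-\Ex[T_\lambda])/\sigma$ with $\lambda=\sqrt M\sigma$.

\begin{theorem}\label{thm:normality}
Suppose $\sup_np_n<p_*$. Then $Z\stackrel{D}{\to}N(0,1)$ if and only if
\begin{align}\label{eq:condition}
\lim_{M\to\infty}\limsup_{n\to\infty}\Big(\big|\Ex[Z_M^2]-1\big|+\big|\Ex[Z_M^4]-3\big|\Big)=0.
\end{align}
\end{theorem}

\begin{proof}
By \eqref{eq:parseval} and $q\ge\frac12$, we have $\Ex[T-T_\lambda]\le\sum_{A\text{ heavy}}p^{|A|}c(A)\le2^r\sigma^2/\lambda$. Since $T_\lambda$ increases to $T$ with $\lambda$, it follows that
\begin{align}\label{eq:sandwich}
\Ex|Z-Z_M|\le2^{r+1}M^{-1/2}\qquad\text{and}\qquad Z_1-2^r\le Z_M\le Z+2^r.
\end{align}
Assume \eqref{eq:condition}, and put $\tau=\Ex[Z_M^2]^{1/2}$. Then
$$\Wass(Z,N(0,1))\le\Ex|Z-Z_M|+|1-\tau|+\Wass(Z_M/\tau,N(0,1)).$$
By \eqref{eq:sandwich} and Theorem \ref{thm:main}(a) applied to $T_\lambda$, the right side vanishes as $n\to\infty$ and then $M\to\infty$.

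For the converse, we first bound the moments of $Z_M$ for fixed $M$. As in \eqref{eq:cum}, the $k$-th cumulant of $T_\lambda$, for $k\ge2$, is at most $C_k\sum p^{|s_1\cup\cdots\cup s_k|}$ in absolute value, the sum being over connected lists of remaining copies. At the cost of a factor $k!$, we may assume that each copy after the first meets the union $D$ of the earlier ones. It does so in a set that is not heavy. Hence summing successively over $s_k,\ldots,s_3$ costs a factor of at most $\sum_{A\subseteq D}c(A)\ind\{c(A)\le\lambda\}\le2^{kr}\lambda$ each time. The sum over $s_1,s_2$ is at most $2\sigma^2$, because $\cov[X_{s_1},X_{s_2}]\ge\frac12p^{|s_1\cup s_2|}$ for intersecting copies. So each cumulant of $Z_M$, and therefore each moment, is bounded uniformly in $n$.

Now suppose $Z\stackrel{D}{\to}N(0,1)$. By \eqref{eq:sandwich}, for every $K\ge1$,
$$Z_M^6\le(|Z_1|+2^r)^6+\min\{(|Z|+2^r)^6,K\}+Z_M^{12}/K.$$
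Taking expectations and letting $n\to\infty$ and then $K\to\infty$ gives $\limsup_n\Ex[Z_M^6]\le C$, with $C$ independent of $M$. For $k\in\{2,4\}$, the function $\min\{|x|,K\}^k$ is bounded and Lipschitz, and it differs from $x^k$ by at most $x^6/K^2$. The first bound in \eqref{eq:sandwich} therefore yields
$$\limsup_{M\to\infty}\limsup_{n\to\infty}\big|\Ex[Z_M^k]-\Ex[N(0,1)^k]\big|\le(C+15)/K^2 .$$
Since $K$ is arbitrary, \eqref{eq:condition} follows.
\end{proof}

\subsection{Consistency}

Let $\mu=\Ex[T]$, and for $\e>0$ define
$$\eta_n(\e)=\frac1{N(H,G_n)}\sum_At(A)\ind\{t(A)>\e p^{|A|}N(H,G_n)\}.$$

\begin{theorem}
Suppose $p_n\le1-\kappa$ for some $\kappa>0$. Then $T/\mu\stackrel{P}{\to}1$ if and only if $\eta_n(\e)\to0$ for every $\e>0$.
\end{theorem}

\begin{proof}
Take $\lambda=\e\mu$, so that the sum in $\eta=\eta_n(\e)$ runs over the heavy sets. A discarded copy contains between $1$ and $2^r$ heavy sets, whence $2^{-r}\eta\le1-\Ex[T_\lambda]/\mu\le\eta$. Also, $\sum_Ap^{|A|}c(A)\le2^r\mu$. The coefficient of $\xi_A$ in $T_\lambda$ lies between $0$ and $\min\{c(A),\lambda\}$, so $\vr[T_\lambda]\le2^r\e\mu^2$. Thus $\Ex|T/\mu-1|\le2\eta+\sqrt{2^r\e}$, which proves sufficiency.

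For necessity we use Harris's inequality \cite{Harris}: decreasing functions of the $X_i$ are nonnegatively correlated. Let $\mathcal E$ be the event that $X_A=0$ for all heavy $A$. Since $\sum_{A\text{ heavy}}p^{|A|}\le2^r/\e$,
$$\Pr(\mathcal E)\ge\prod_{A\text{ heavy}}(1-p^{|A|})\ge e^{-2^r/(\e\kappa)}.$$
On $\mathcal E$ we have $T=T_\lambda$, so a second application of Harris's inequality gives
$$\Ex[(1-T/\mu)_+]\ge\Ex[(1-T_\lambda/\mu)\ind_{\mathcal E}]\ge2^{-r}\eta\,\Pr(\mathcal E).$$
If $T/\mu\stackrel{P}{\to}1$, the left side tends to $0$ by bounded convergence, and hence so does $\eta$.
\end{proof}

\end{document}
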